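\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Ascending decompositions of graphs into star forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1987 Alavi, Boals, Chartrand, Erd\H{o}s and Oellermann conjectured that every graph with $\binom{m+1}{2}$ edges can be decomposed into graphs $H_1,\ldots,H_m$ such that each $H_i$ has $i$ edges and is isomorphic to a subgraph of the next. In the same year Faudree, Gy\'arf\'as and Schelp asked whether $H_1,\ldots,H_m$ can always be taken to be star forests. Katsamaktsis, Letzter, Pokrovskiy and Sudakov proved the conjecture for large $m$, using graphs that may contain cycles. We answer the star forest question affirmatively for all sufficiently large $m$. The tight cases are the nearly complete graphs. We handle these by assigning the required star sizes to centres and then realising the assignment with a network flow.
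\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and isolated vertices are disregarded. A \emph{$k$-star} is a copy of $K_{1,k}$ with a vertex of degree $k$ named as its \emph{centre}, and a \emph{star forest} is a graph whose components are stars. The \emph{size} $e(G)$ of a graph $G$ is its number of edges, and a \emph{decomposition} of $G$ is a list of subgraphs whose edge sets partition $E(G)$. We write $F \preceq H$ if $F$ is isomorphic to a subgraph of $H$. A decomposition $H_1,\ldots,H_m$ is \emph{ascending} if $H_1 \preceq \cdots \preceq H_m$ and $e(H_i)=i$ for each $i$.

Alavi, Boals, Chartrand, Erd\H{o}s and Oellermann \cite{ABCEO} conjectured that every graph of size $\binom{m+1}{2}$ has an ascending decomposition. Faudree, Gy\'arf\'as and Schelp \cite{FGS} proved this for star forests, and asked whether \emph{every} graph of size $\binom{m+1}{2}$ has an ascending decomposition into star forests (see also \cite{AroLla}). Their question has been answered for several classes of graphs. Fu \cite{Fu} showed that matchings suffice when the maximum degree is at most about $\frac{m}{2}$, and Faudree and Gould \cite{FauGou} dealt with forests. Ma, Zhou and Zhou \cite{MZZ} showed that stars suffice for a star forest whose components all have size at least $m$. Aroca and Llad\'o \cite{AroLla} dealt with bipartite graphs in which the $i$th largest degree on one side is at least $m+1-i$ for each $i$.

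The strongest general result is due to Katsamaktsis, Letzter, Pokrovskiy and Sudakov \cite{KLPS}, who proved the original conjecture for all large $m$. They cover the edges between vertices of high degree with complete bipartite graphs, so their decompositions need not consist of forests. Our main result strengthens their theorem and answers the question of Faudree, Gy\'arf\'as and Schelp for large $m$.

\begin{theorem}\label{T:main}
There is an integer $m_0$ such that, for each $m \geq m_0$, every graph of size $\binom{m+1}{2}$ has an ascending decomposition into star forests.
\end{theorem}

Restricting to star forests makes some instances very tight. The graph $H_m$ has $m$ edges, so it has at most $|V(G)|-m$ components. If $G$ has $m+2$ vertices, for example, then no $H_i$ contains a matching of size $3$, whereas the method of \cite{KLPS} relies on large matchings to absorb leftover edges. For such graphs we adapt the approach that Cameron and Horsley \cite{CamHor} used to decompose complete multigraphs into stars of varying sizes. They first distribute the sizes among the vertices, then merge sizes at each vertex, and finally obtain the stars from the max-flow min-cut theorem. The new difficulty is that certain stars must be vertex-disjoint from one another.

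We need a notion that applies to graphs of any size. A \emph{$k$-chain} of $G$ is a decomposition of $G$ into (possibly empty) star forests $F_1 \preceq \cdots \preceq F_k$ such that $e(F_1) \leq 1$ and $e(F_{i+1}) \leq e(F_i)+1$ for each $i<k$. A chain can be lengthened by adding empty terms at the start. Because $e(F_i) \leq i$, an $m$-chain of a graph of size $\binom{m+1}{2}$ is an ascending decomposition. Most of our work goes into the following result. Logarithms are natural throughout.

\begin{theorem}\label{T:bounded}
Let $m$ be sufficiently large, let $t \in \{0,\ldots,m\}$, and let $G$ be a graph with size $\binom{m+1}{2}+t$ and maximum degree at most $m\log^3 m$. Then $G$ has an $(m+2)$-chain, and it has an $m$-chain if $t=0$.
\end{theorem}

\section{Preliminary results}

For $Q \subseteq V(G)$ we write $e(Q)$ for the size of $G[Q]$. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex $v$, and $N^+(v)$ for its out-neighbourhood in an orientation.

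The flow theorem of Cameron and Horsley \cite[Theorem~2]{CamHor} determines when a multigraph contains edge-disjoint stars with prescribed sizes and centres. In a simple graph, all the stars at a vertex can be merged into one, and their theorem then becomes part (a) below. Both parts go back to Hakimi \cite{Hakimi}.

\begin{lemma}\label{L:flow}
Let $G$ be a graph.
\begin{itemize}
\item[\textup{(a)}] Suppose nonnegative integers $d(v)$, for $v \in V(G)$, sum to $e(G)$. Then $G$ has an orientation with out-degrees $d(v)$ if and only if each $Q \subseteq V(G)$ meets at least $\sum_{v \in Q}d(v)$ edges.
\item[\textup{(b)}] For a nonnegative integer $d$, the graph $G$ has an orientation with all in-degrees at most $d$ if and only if $e(Q) \leq d|Q|$ for each $Q \subseteq V(G)$.
\end{itemize}
\end{lemma}

\begin{lemma}[Ma, Zhou and Zhou \cite{MZZ}]\label{L:MZZ}
If $d_1,\ldots,d_p$ are integers, each at least $s$, with sum $\binom{s+1}{2}$, then $\{1,\ldots,s\}$ can be partitioned into $p$ sets with sums $d_1,\ldots,d_p$.
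\end{lemma}

The next lemma combines Vizing's theorem with a standard balancing argument (see \cite{FolFul}).

\begin{lemma}\label{L:match}
Let $L$ be a graph, and let $h_1,\ldots,h_k$ be positive integers with sum $e(L)$, each at most $e(L)/(\Delta(L)+1)$. Then $L$ has a decomposition into matchings of sizes $h_1,\ldots,h_k$.
\end{lemma}

\begin{proof}
Decompose $L$ into $\Delta(L)+1 \leq k$ matchings, and add empty ones until there are $k$. For $i \leq \Delta(L)+1$, the largest $i$ of these have at least $ie(L)/(\Delta(L)+1)$ edges in total. So their sizes majorise $h_1,\ldots,h_k$, and can be changed into $h_1,\ldots,h_k$ by repeatedly moving one unit from a larger term to a smaller term. Each such move can be made by exchanging edges along a path component of the union of the two matchings.
\end{proof}

We now show that every graph has a chain whose length is within a logarithmic factor of optimal.

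\begin{lemma}\label{L:short}
Every graph of size $j \geq 1$ has a chain with $O(\sqrt{j}\log(2j))$ terms.
\end{lemma}

\begin{proof}
Let $q=\lceil\sqrt{2j}\rceil$ and $K=\lceil 15q\log(2j) \rceil$. We delete stars one at a time, and write $L$ for the current graph. At step $i$, we stop if $e(L) \geq 10q\Delta(L)$, and otherwise we delete a star of size $\min(i,\Delta(L))$. The steps with $i \leq \Delta(L)$ are steps $1,\ldots,i_0$, for some $i_0<q$. Each later step deletes a star of size $\Delta(L) \leq i_0$, and so multiplies $e(L)$ by less than $1-\frac{1}{10q}$. Thus at most $q+10q\log j+1 \leq K$ stars are deleted, and the set of their sizes is $\{1,\ldots,i_0\}$.

Now let $L$ be the final graph. If $e(L)<2K$, then the single edges of $L$, followed by the stars in order of size, form a suitable chain. Otherwise let $g=\lfloor e(L)/(2K) \rfloor$, and note that $1 \leq g \leq \frac{q}{4}$. For each deleted star, greedily choose a matching of size $g$ in $L$ that is vertex-disjoint from the star and edge-disjoint from the earlier matchings. This is possible because at least $\frac12e(L)$ edges are always unused, while the at most $2q$ vertices to be avoided meet at most $2q\Delta(L) \leq \frac15e(L)$ edges.

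At least $Kg$ edges of $L$ remain, and $\Delta(L)+1 \leq K$. By Lemma~\ref{L:match}, these edges can be decomposed into matchings of sizes $1,\ldots,g$, further matchings of size $g$, and at most one more matching of size less than $g$. There are at most $5K$ of these. List them in order of size, and follow them with the unions of the stars and their matchings in order of size.
\end{proof}

From now on $m$ is sufficiently large, and asymptotic notation refers to $m \to \infty$ and is uniform in all other parameters. We use Hoeffding's inequality \cite{Hoeffding}: a sum of $N$ independent random variables with values in $[0,c]$ differs from its mean by $x$ or more with probability at most $2\exp(-2x^2/(Nc^2))$, and the same holds for sampling without replacement. We always apply it with $Nc^2 \leq m(\log m)^{O(1)}$ and to $m^{O(1)}$ sums at a time. With probability $1-o(1)$, all of these sums are then within $m^{2/3}$ of their means.

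\section{Theorem~\ref{T:main} proof strategy}

We begin by deducing Theorem~\ref{T:main} from Theorem~\ref{T:bounded}. The argument is a version of the reduction in \cite[Section~2.2]{KLPS}.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:main}, assuming Theorem~\ref{T:bounded}}}]
Let $G$ have size $\binom{m+1}{2}$. Repeatedly delete a vertex whose current degree is at least $20m$, until none remains. Let $T_1,\ldots,T_p$ be the stars formed by the edges lost at these steps, and let $G'$ be the final graph. If $p=0$ then Theorem~\ref{T:bounded} applies to $G$, so suppose that $p \geq 1$ and let $s=8p$.

Define $k$ by $\binom{k+1}{2} \leq e(G')<\binom{k+2}{2}$. Then $20pm \leq \binom{m+1}{2}-\binom{k+1}{2} \leq (m-k)m$, so $m-s \geq \max(k+2,\frac{m}{2})$. If $k \geq m/\log^2m$, then $\Delta(G') \leq k\log^3k$, and $G'$ has a $(k+2)$-chain by Theorem~\ref{T:bounded}. Otherwise $G'$ has a chain with $o(m)$ terms by Lemma~\ref{L:short}. In either case $G'$ has an $m$-chain $F_1,\ldots,F_m$ whose first $s$ terms are empty.

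Let $a_i=i-e(F_i)$. This sequence increases by $0$ or $1$ at each step, it has $a_i=i$ for $i \leq s$, and its sum is $e(T_1)+\cdots+e(T_p)$. For $i=m,m-1,\ldots,s+1$ in turn, we remove from some $T_j$ an $a_i$-star $S_i$ that is vertex-disjoint from $F_i$. When $S_i$ is to be chosen, the number of edges left in $T_1,\ldots,T_p$ is
\[a_1+\cdots+a_i \geq \max\bigl(\tfrac12a_i^2,\,s(i-s)\bigr) \geq p\max\bigl(4a_i,\,8(i-s)\bigr).\]
So some $T_j$ has at least $2a_i+4(i-s) \geq a_i+s+|V(F_i)|$ edges left. Its centre is not in $G'$, so we can choose $S_i$ within it and leave at least $s$ edges.

At the end, each $T_j$ has at least $s$ edges left and $\binom{s+1}{2}$ edges are left in total. By Lemma~\ref{L:MZZ}, these can be decomposed into stars $S_1,\ldots,S_s$ of sizes $1,\ldots,s$. The graphs $F_i \cup S_i$ form the required decomposition.
\end{proof}

For the rest of the paper, let
\[\lambda=\log m \qquad\text{and}\qquad \delta=\lambda^{-30}.\]
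Call a graph \emph{dense} if $e(Q)>\lfloor(\frac12-\delta)m\rfloor|Q|$ for some set $Q$ of its vertices. To prove Theorem~\ref{T:bounded}, let $t_1=\lfloor\frac t2\rfloor$ and $t_2=\lceil\frac t2\rceil$. We will find a chain whose nonempty terms have sizes $1,\ldots,m$ together with those of $t_1$ and $t_2$ that are positive.

In Section~\ref{S:sparse} we treat graphs that are not dense. As in \cite{KLPS}, we cover most of the edges with isomorphic graphs, cut these down to the required sizes, and decompose what is left into matchings. The orientation given by Lemma~\ref{L:flow}(b) allows us to take the isomorphic graphs to be star forests.

In Section~\ref{S:dense} we treat dense graphs, which are close to $K_m$. About half of the terms will be stars, and each of the others will consist of two stars and a small star forest. We group about $m$ vertices into pairs and assign star sizes totalling about $\frac m2$ to each of these vertices. We then find an orientation with exactly these out-degrees in which the two vertices of each pair have sufficiently different out-neighbourhoods. This is done by fixing enough arcs to guarantee the latter property, while leaving enough edges free for the cut condition of Lemma~\ref{L:flow}(a) to hold.

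\section{Proof of Theorem~\ref{T:bounded} when $G$ is not dense}\label{S:sparse}

Throughout this section, $G$ satisfies the hypotheses of Theorem~\ref{T:bounded} and is not dense. Let $q=\lceil\lambda^{40}\rceil$. Call a vertex \emph{heavy} if its degree is at least $m/q^3$, and \emph{light} otherwise. There are at most $2q^3m$ heavy vertices. Let $G_1$ consist of the edges with at least one heavy end and let $G_0$ consist of the other edges, so that $\Delta(G_0)<m/q^3$. Let $e_1=e(G_1)$.

Choose an integer $s$ with $\frac{m}{4q} \leq s \leq \frac{m}{3q}$ such that $2q$ divides $m+s+1$. Let $h=\frac12(m+s+1)$ and $r=h-s+1$. Then $2hr=3h+\sum_{i=s+1}^m i$, so $e(G)-2hr=\binom{s+1}{2}+O(m)$ and hence
\begin{equation}\label{E:left}
\frac{m^2}{40q^2} \leq e(G)-2hr \leq \frac{m^2}{15q^2}.
\end{equation}

Giving each vertex a random set of labels, as we do in the next proof, is a device from the study of star arboricity \cite{AMR}.

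\begin{lemma}\label{L:copies}
Suppose that $e_1>m^{1.9}$. There is a star forest $T$ of size $2h$, made up of an even number of $q$-stars and an even number of $1$-stars, such that $G$ contains $r$ edge-disjoint copies of $T$ whose removal leaves a graph of maximum degree $o(s)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: orienting $G_1$.} By Lemma~\ref{L:flow}(b), $G_1$ has an orientation with all in-degrees at most $(\frac12-\delta)m$. Redirect each edge with a light end towards that end. Then reverse each arc between heavy vertices independently with probability $\frac1q$. This adds at most $\lambda^3m/q=o(\delta m)$ to each expected in-degree, and each edge at a heavy vertex now leaves it with probability at least $\frac1q$. By Hoeffding's inequality we can fix an outcome in which all in-degrees are at most $\frac12(1-\delta)m$ and each heavy vertex $v$ has out-degree $d_v \geq m/(2q^4)$. Light vertices have out-degree $0$.

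\textbf{Step 2: labelling the arcs.} Let $K=q^9$ and $b=\lceil r/K \rceil$. Let $k_v=\lfloor(1-q^{-3})d_v/(qb)\rfloor$ for heavy $v$, and let $k_v=0$ for light $v$. For heavy $v$ we have $d_v/(qb) \geq \frac12q^4$, and hence
\begin{equation}\label{E:kv}
(1-2q^{-3})d_v \leq k_vqb \leq (1-q^{-3})d_v \qquad\text{and}\qquad q^3 \leq k_v \leq 3\lambda^3K/q \leq \tfrac14\delta K.
\end{equation}
Independently for each vertex $v$, let $C_v$ be a uniformly random $k_v$-subset of $\{1,\ldots,K\}$. Then, independently for each arc $vu$ from $v$ to $u$, choose a label uniformly from $C_v \setminus C_u$ if this set is nonempty. Given $C_v$, the set is empty with probability at most $2^{-q^3}$. So with probability $1-o(1)$ every arc is labelled. Let $n_g=|\{v:g \in C_v\}|$. We claim that the following also hold with probability $1-o(1)$.
\begin{itemize}
\item[(a)] For each $v$ and each $g \in C_v$, between $qb$ and $(1+3q^{-3})qb$ arcs leaving $v$ have label $g$.
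\item[(b)] For each $u$ and each $g$, at most $b$ arcs entering $u$ have label $g$.
\item[(c)] For each $g$, we have $(1-3q^{-3})e_1 \leq n_gqr \leq e_1$.
\end{itemize}
Given $C_v$, the labels of the arcs leaving $v$ are independent, and by symmetry all elements of $C_v$ are equally likely. The expected number in (a) is therefore $d_v/k_v-o(1)$, and (a) follows from \eqref{E:kv} and Hoeffding's inequality.

Given $C_u$, the labels of the arcs entering $u$ are independent, and each takes any particular value with probability at most $1/(K-k_u)$. The expected number in (b) is therefore at most $(1-\frac34\delta)\frac{m}{2K}$. Since $b \geq (1-\frac1q)\frac{m}{2K}$, (b) follows.

Each $n_g$ has mean $\bar n=\frac1K\sum_vk_v$. By \eqref{E:kv}, $(1-2q^{-3})e_1 \leq \bar nKqb \leq (1-q^{-3})e_1$. Since $Kb=r+O(K)$ and $\bar n \geq m^{0.8}$, (c) follows. Fix a labelling with all these properties.

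\textbf{Step 3: forming star forests.} Independently for each $v$ and each $g \in C_v$, keep a uniformly random set of $qb$ of the arcs that leave $v$ with label $g$, and discard the others. By (a), each arc is discarded with probability at most $3q^{-3}$, and this happens independently for arcs with different tails. So we can fix an outcome in which each vertex meets $O(\lambda^3m/q^3)=o(s)$ discarded arcs.

The remaining arcs with label $g$ form a bipartite graph, since they run from $\{v:g \in C_v\}$ to its complement. Split each tail into $q$ vertices of degree $b$. By (b) and K\H{o}nig's edge colouring theorem, the resulting graph decomposes into $b$ matchings, each of which covers all the split vertices. So the arcs with label $g$ decompose into $b$ star forests, each made up of $n_g$ stars of size $q$. Keep $r$ of the $Kb$ forests obtained in this way. The others contribute at most $Kq=o(s)$ to any degree.

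\textbf{Step 4: making the forests isomorphic.} Let $N$ be the largest even integer that is at most $\min(n_1,\ldots,n_K,2h/q)$, and let $N'=2h-qN$. Both $2h/q$ and $N'$ are even. If $N'=0$, then $Nqr=2hr \geq (1-q^{-2})e_1$ by \eqref{E:left}. If $N'>0$, then $N \geq \min_g n_g-1$, and (c) gives
\begin{equation}\label{E:N}
Nqr \geq (1-4q^{-3})e_1.
\end{equation}
In both cases $N \geq (1-q^{-2})n_g$ for each $g$, by (c). Independently in each forest, keep $N$ uniformly random components and discard the rest. By Hoeffding's inequality we can do this so that each vertex meets $O(\lambda^3m/q^2)=o(s)$ newly discarded edges.

If $N'>0$, then \eqref{E:left} and \eqref{E:N} give $rN'=2hr-Nqr \leq e(G_0)-m^2/(50q^2)$. We greedily add to each forest $N'$ edges of $G_0$ as new components. This is possible because at least $m^2/(50q^2)$ edges of $G_0$ are always unused, while a forest has at most $3m$ vertices and so meets at most $3m^2/q^3$ edges of $G_0$. The $r$ forests are now isomorphic and have the required form. Since $\Delta(G_0)=o(s)$, the edges outside them form a graph of maximum degree $o(s)$.
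\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:bounded} when $G$ is not dense}}]
\textbf{Case 1.} Suppose that $e_1 \leq m^{1.9}$. Let $p$ be maximal such that $G$ contains edge-disjoint stars $S_1,\ldots,S_p$ of sizes $1,\ldots,p$ with heavy centres, and let $L$ consist of the other edges. Then $p \leq 2m^{0.95}$. By maximality each heavy vertex has degree at most $p$ in $L$, so $\Delta(L) \leq m/q^3$.

Greedily choose edge-disjoint matchings $M_1,\ldots,M_p$ of size $m-p$ in $L$, with $M_i$ vertex-disjoint from $S_i$. This is possible because at least $\frac13m^2$ edges are always unused and at most $3m^2/q^3$ of them are forbidden. There remain $\binom{m-p+1}{2}+t$ edges. By Lemma~\ref{L:match}, they decompose into matchings of sizes $1,\ldots,m-p,t_1,t_2$. These matchings in order of size, followed by $M_1 \cup S_1,\ldots,M_p \cup S_p$, form the required chain.

\textbf{Case 2.} Suppose that $e_1>m^{1.9}$, and apply Lemma~\ref{L:copies}. The forest $T$ is the vertex-disjoint union of two isomorphic forests $T'$ and $T''$, each with at least $h/q \geq s$ components. List the edges of $T'$ so that the first $s$ form a matching, and follow them with the corresponding edges of $T''$ in reverse order. Let $T_i$ be formed by the first $i$ edges of this list. The last $i$ edges also form a copy of $T_i$, so $T$ decomposes into copies of $T_i$ and $T_{2h-i}$.

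Use $h-s-1=r-2$ copies of $T$ to obtain copies of $T_i$ and $T_{2h-i}$ for $s<i<h$, noting that $2h-s-1=m$. Take a copy of $T_h$ from another copy of $T$, and take copies of $T_{t_1}$ and $T_{t_2}$ from the final one. Exactly $\binom{s+1}{2}$ edges of $G$ remain, and they form a graph of maximum degree at most $o(s)+2q$. By Lemma~\ref{L:match}, they decompose into matchings of sizes $1,\ldots,s$, and these are copies of $T_1,\ldots,T_s$. Listing all the pieces in order of size gives the required chain.
\end{proof}

\section{Proof of Theorem~\ref{T:bounded} when $G$ is dense}\label{S:dense}

We will prove the following lemma, which has no restriction on the maximum degree.

\begin{lemma}\label{L:dense}
Let $G$ be a graph of size $\binom{m+1}{2}$ with a nonempty set $S_0$ of vertices such that $e(S_0) \geq (\frac12-2\delta)m|S_0|$. Then $G$ has an $m$-chain whose first $\lceil\frac m2\rceil$ terms are stars.
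\end{lemma}

We first describe the structure of such a graph, and we keep this notation until Lemma~\ref{L:dense} is proved. Let $\eps=\lambda^{-4}$. From $e(S_0) \leq \min(\binom{|S_0|}{2},\binom{m+1}{2})$ we obtain $|S_0|=m+O(\delta m)$. It follows that $G$ differs from the complete graph on $S_0$ in $O(\delta m^2)$ pairs of vertices. Let
\[S=\{v \in V(G):|N[v] \sd S_0| \leq \eps m\}, \qquad U=V(G) \setminus S, \qquad n=|S|.\]
Each vertex of $S \sd S_0$ lies in at least $\eps m$ of the differing pairs, so $|S \sd S_0|=O(\delta m/\eps)=O(\eps^6m)$. This gives the following facts.
\begin{itemize}
\item[(S1)] $n=m+O(\eps^6m)$, and $G$ differs from the complete graph on $S$ in $O(\eps^6m^2)$ pairs.
\item[(S2)] $|N[v] \sd S| \leq 2\eps m$ for $v \in S$, and $|N(w) \sd S| \geq \frac12\eps m$ for $w \in U$.
\end{itemize}

Let $\mu=\binom n2-e(S)$, $j=e(U)$, $\kappa=m+1-n$ and $\tau=|\kappa|+\mu/n$. If $\tau=0$, then $G=K_{m+1}$, which decomposes into stars of sizes $1,\ldots,m$. So we assume that $\tau>0$. For $w \in U$ let $x_w=|N(w) \cap S|/n$, and let $Y=\{w \in U:x_w<\frac1{10}\}$. Counting edges gives
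\[n\sum_{w \in U}x_w+j-\mu=\binom{m+1}{2}-\binom n2=\kappa n+\tfrac12\kappa(\kappa-1),\]
and so
\begin{equation}\label{E:count}
\sum_{w \in U}x_w \geq \kappa+\frac{\mu-j}{n}.
\end{equation}

Let $p=\lfloor\eps^2m\rfloor$. By (S1) and Lemma~\ref{L:short}, both $G[U]$ and $G[Y]$ have $p$-chains. Fix one for each. If the last term of the chain of $G[U]$ has size greater than $2\tau$, let $J=G[U]$. Otherwise let $J=G[Y]$, and note that in this case $j \leq 2\tau p$, so $j/n \leq 3\eps^2\tau$. Number the chain of $J$ \emph{in reverse} as $F_1 \succeq \cdots \succeq F_p$, and let $F_\ell$ be empty for $\ell>p$. The forest $F_\ell$ will be part of the term of size $m+1-\ell$, which therefore needs
\[h_\ell=m+1-\ell-e(F_\ell)\]
further edges. Note that $h_1 \geq h_2 \geq \cdots$.

For a pair $P$ of vertices of $S$, let $f_\ell(P)$ be the number of vertices outside $V(F_\ell)$ that lie in $P$ or have a neighbour in $P$. Say that two disjoint pairs are \emph{linked} if all four edges between them are present. Given disjoint pairs $P_1,P_2,\ldots$, let $g_\ell$ be the number of $k<\ell$ such that $P_k$ is not linked to $P_\ell$. Let $\ell_0=\lceil20\eps m\rceil$. Our next lemma finds centres for the largest $\ell_0$ terms, where there may be no vertices to spare.

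\begin{lemma}\label{L:top}
There are disjoint pairs $P_1,\ldots,P_{\ell_0}$ in $S$ such that $f_\ell(P_\ell)-2g_\ell \geq h_\ell+2$ for each $\ell \leq \ell_0$.
\end{lemma}

\begin{proof}
Let $\bar f_\ell$ be the mean of $f_\ell$ over all pairs in $S$. We first show that
\begin{equation}\label{E:mean}
\bar f_\ell>h_\ell+1+\tfrac12(\ell-1).
\end{equation}
A vertex of $S$ that is nonadjacent to $\nu$ other vertices of $S$ is missed by at most a proportion $(\nu/n)^2 \leq 3\eps\nu/n$ of the pairs. So $S$ contributes at least $n-6\eps\mu/n \geq n-\mu/(2n)$ to $\bar f_\ell$. A vertex $w \in U \setminus V(F_\ell)$ contributes at least $1-(1-x_w)^2=x_w+x_w(1-x_w)$.

\textbf{Case 1.} Suppose that $J$ was chosen to be $G[U]$, so that $e(F_1)>2\tau$. Then $\bar f_\ell \geq m+1-\tau>m+1-\frac12e(F_1)$. Averaging the bounds $h_\ell \leq m+1-\ell$ and $h_\ell \leq m-e(F_1)$ now gives \eqref{E:mean}.

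\textbf{Case 2.} Suppose that $J$ was chosen to be $G[Y]$. Let $\Gamma=\sum_{w \in U}x_w(1-x_w)$. The forest $F_\ell$ has at most $2e(F_\ell)$ vertices, and each of them has $1-(1-x_w)^2 \leq \frac15$. Using \eqref{E:count}, we obtain
\[\bar f_\ell \geq n-\frac{\mu}{2n}+\sum_{w \in U}x_w+\Gamma-e(F_\ell) \geq h_\ell+\ell+\left(\frac{\mu}{2n}+\Gamma-\frac jn\right).\]
It suffices to show that the bracketed term is positive. Recall that $j/n \leq 3\eps^2\tau$.

If $\kappa<0$, then $\mu \geq \binom n2-\binom{m+1}{2} \geq \frac12|\kappa|n$. So $\mu/n \geq \frac13\tau$ and we are done. Now suppose that $\kappa \geq 0$. By (S2), each $w \in U$ either has $1-x_w \geq \frac15\eps$ or has at least $\frac14\eps m$ neighbours in $U$. At most $8j/(\eps m)$ vertices are of the second kind. Hence, by \eqref{E:count},
\[\Gamma-\frac jn \geq \frac\eps5\left(\tau-\frac jn-\frac{8j}{\eps m}\right)-\frac jn \geq \frac{\eps\tau}{5}-\frac{4j}{n}>0.\]
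This proves \eqref{E:mean}.

Suppose that $P_1,\ldots,P_{\ell-1}$ have been chosen, and take $P_\ell$ uniformly from the pairs disjoint from them. This excludes at most a proportion $4(\ell-1)/n$ of all pairs, and $|f_\ell(P)-n| \leq 4\eps m$ for every pair $P$ by (S2). So the expectation of $f_\ell(P_\ell)$ is $\bar f_\ell+O(\eps(\ell-1))$. Also by (S2), each earlier pair fails to be linked to $P_\ell$ with probability $O(\eps)$. Thus \eqref{E:mean} shows that the integer $f_\ell(P_\ell)-2g_\ell$ has expectation greater than $h_\ell+1$, and some choice of $P_\ell$ is as required.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{L:dense}}}]
\textbf{Step 1: assigning sizes to centres.} Let $r=\lfloor\frac12\min(n,m)\rfloor$ and $a=m-r$. Both are $\frac m2+O(\eps^6m)$, and $a \geq \lceil\frac m2\rceil$. Let $A$ be a set of $2r$ vertices of $S$ that includes the pairs given by Lemma~\ref{L:top}, and let $Z=V(G) \setminus (A \cup Y)$. By (S1) and (S2), $|N[v] \sd A| \leq 3\eps m$ for each $v \in A$, each vertex of $Z$ has at least $0.09m$ neighbours in $A$, and $|Z|=O(\eps^6m)$.

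We extend $P_1,\ldots,P_{\ell_0}$ to a partition of $A$ into pairs $P_\ell=\{u_\ell,v_\ell\}$ for $1 \leq \ell \leq r$, as follows. Let $\beta=\lfloor m/\lambda^2 \rfloor$. We call the $3\beta$ vertices $u_\ell$ with $\beta<r+1-\ell \leq 4\beta$ \emph{helpers}, and we choose them at random from $A \setminus (P_1 \cup \cdots \cup P_{\ell_0})$. By Hoeffding's inequality we can ensure that each vertex of $Y$ is adjacent to at most one fifth of the helpers. The remaining vertices are named arbitrarily. Note that $g_\ell \leq 6\eps m$ for every $\ell$.

Let $B$ be the set of helpers, and partition it into sets $B_0,B_1,B_2$ of cardinality $\beta$, with subscripts taken modulo $3$. Let
\[X=Z \cup \bigcup_{\ell \leq \ell_0}P_\ell, \qquad M=\bigcup_{0.01m<\ell \leq 0.48m}P_\ell, \qquad W=\bigcup_{0.48m<\ell \leq 0.49m}P_\ell.\]
The sets $X$, $Y$, $B$, $M$ and $W$ are pairwise disjoint, and $|X|=O(\eps m)$.

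Let $b_\ell=h_\ell-a$ for $1 \leq \ell \leq r$. Then $b_1 \geq \cdots \geq b_r=1$, and $b_\ell=r+1-\ell$ for $\ell>p$. We will decompose $G$ into stars of sizes $1,\ldots,a$ and, for each $\ell \leq r$, the vertex-disjoint union of $F_\ell$, an $a$-star and a $b_\ell$-star. In order of size, these graphs form the required chain.

The $\ell$th $a$-star will be centred at $u_\ell$. The $b_\ell$-star will be centred at $v_\ell$, except for some values of $\ell$ chosen in Step~3. The stars of sizes $1,\ldots,a$ are distributed by giving $v_\ell$ the one of size $a-r+\ell$ and, if $\ell \leq a-r$, also the one of size $\ell$. Let $\sigma_\ell$ be the total size of these one or two stars. Then
\begin{equation}\label{E:sigma}
\sigma_\ell \geq \ell \qquad\text{and}\qquad b_\ell+\sigma_\ell=\tfrac m2+o(m).
\end{equation}

\textbf{Step 2: a partial orientation.} Call an edge \emph{open} if it joins a vertex of $W$ to a vertex of a different pair. We orient all the other edges that meet $A$. Edges between $A$ and $V(G) \setminus A$ are directed out of $A$. If $u_\ell v_\ell$ is an edge, it is directed towards $u_\ell$. Now let $P_k$ and $P_\ell$ be pairs outside $W$ with $k<\ell$. If they are linked, we orient the four edges between them as a directed $4$-cycle. (This imitates the usual decomposition of a complete graph into forests of two stars and a matching; see \cite{AGM}.) If they are not linked, we direct exactly one edge from $P_k$ to each vertex of $P_\ell$ that has a neighbour in $P_k$. At most one edge between them is left, and we direct it towards $P_k$. This orientation has the following properties.
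\begin{itemize}
\item[(O1)] Each vertex of $A \setminus W$ has out-degree $r-\frac12|W|+o(m)$, and each vertex of $W$ has out-degree $o(m)$.
\item[(O2)] No vertex of $A$ receives arcs from both $u_\ell$ and $v_\ell$.
\item[(O3)] If $P_\ell$ lies outside $W$, then all but at most $2g_\ell$ of the vertices of $A \setminus (W \cup P_\ell)$ that have a neighbour in $P_\ell$ receive an arc from $P_\ell$.
\item[(O4)] Each vertex of $X$ receives at least $0.02m$ arcs from $M$.
\end{itemize}
For vertices of $Z$, (O4) holds because $|A \setminus M| \leq 0.061m$. For the other vertices of $X$, it holds because their pairs are linked to all but $o(m)$ of the pairs in $M$.

\textbf{Step 3: removing stray edges.} We call the following edges \emph{stray}:
\begin{itemize}
\item[(i)] the edges of $G-A$ that are not in $J$;
\item[(ii)] the arcs from $B$ to $X$;
\item[(iii)] for each $\ell \leq \ell_0$, the arcs from $P_\ell$ to $V(F_\ell)$, and the arcs from $v_\ell$ to neighbours of $u_\ell$ outside $A \cup V(F_\ell)$.
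\end{itemize}
There are $O(\eps^6m^2)+O(\beta\eps m)+O(\eps^2m^2)=O(\beta\eps m)$ stray edges. Each can be written as $zy$ with $z \in X$ and $y \in X \cup Y \cup B$. Fix one such expression for each, and say that $z$ \emph{owns} the edge. Say that this edge $zy$ \emph{suits} a helper $w \in B_k$ if
\[y \in X \cup B_{k+1} \cup (Y \setminus N(w)).\]
Every stray edge suits at least $\beta$ helpers.

We repeat the following while some vertex $z$ owns a stray edge that has not been removed. Provided at most $\frac14\beta$ helpers have been used so far, averaging gives an unused helper $u_\ell$ that is suited by at least a quarter of the remaining edges owned by $z$. We \emph{use} this helper by removing a $b_\ell$-star $R_\ell$ centred at $z$. If at least $b_\ell$ of the remaining edges owned by $z$ suit $u_\ell$, then $R_\ell$ consists of $b_\ell$ of them. Otherwise $R_\ell$ consists of all of them together with some remaining arcs from $M$ to $z$, and we say that it is \emph{padded}.

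Since $b_\ell>\beta$, there are $O(\eps m)$ unpadded stars. Each padded star at $z$ removes at least a quarter of the remaining edges owned by $z$, so there are $O(\lambda)$ padded stars at $z$. Hence $O(\lambda\eps m)=o(\beta)$ helpers are used in total. Also, since $b_\ell \leq 4\beta$, only $O(\lambda\beta)=o(m)$ arcs from $M$ are needed at any $z$, and (O4) supplies these. So the process continues until all stray edges have been removed.

Next, for each used helper $u_\ell \in B_k$, we reverse every remaining arc from $u_\ell$ to $V(R_\ell)$. The head of such an arc is not in $X$, because the arcs of type (ii) have been removed. It is not in $Y$, by the definition of suiting. So it is in $M \cup B_{k+1}$. In particular, if reversal gives a helper in $B_{k+1}$ a new out-neighbour, then this out-neighbour is in $B_k$, and so is not in the star of that helper. Since $V(R_\ell)$ avoids both $u_\ell$ and $W$, we conclude that
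\begin{itemize}
\item[(O5)] for each used helper $u_\ell$, the star $R_\ell$ is disjoint from $\{u_\ell\} \cup N^+(u_\ell)$, however the open edges are oriented.
\end{itemize}

In this step, each vertex of $A$ meets only $o(m)$ arcs that are removed or reversed, so (O1) still holds. No open edge is affected, and no edge $u_\ell v_\ell$ is affected. For $\ell \leq 0.01m$, the only change to the arcs leaving $P_\ell$ is the removal of those of type (iii).

\textbf{Step 4: orienting the open edges.} Let $d(u_\ell)=a$ for each $\ell$. Let $d(v_\ell)=\sigma_\ell$ if $u_\ell$ is a used helper, and let $d(v_\ell)=b_\ell+\sigma_\ell$ otherwise. By \eqref{E:sigma}, $d(v)=\frac m2+o(m)$ for each $v \in A$. The edges outside $J$ and the stars $R_\ell$ are exactly the remaining arcs and the open edges, and their number is $\sum_{v \in A}d(v)$. We orient the open edges so that each $v \in A$ has out-degree $d(v)$.

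First consider a pair $P_\ell$ outside $W$. By (O1), each of its vertices needs $\frac12|W|+o(m)$ out-neighbours in $W$. Let $C$ be the set of common neighbours of $u_\ell$ and $v_\ell$ in $W$, so that $|C|=|W|-o(m)$, and order $C$ uniformly at random. Direct edges from $u_\ell$ to all its neighbours in $W \setminus C$ and to an initial segment of $C$. Direct edges from $v_\ell$ to all its neighbours in $W \setminus C$ and to a final segment of $C$. The lengths of the segments are chosen to make both out-degrees correct. All other edges between $W$ and $P_\ell$ are directed towards $P_\ell$. The two segments either are disjoint or cover $C$, and so
\begin{itemize}
\item[(O6)] either $u_\ell$ and $v_\ell$ have no common out-neighbour in $W$, or every vertex of $W$ with a neighbour in $P_\ell$ receives an arc from $P_\ell$.
\end{itemize}

Do this independently for each of the $r-\frac12|W|$ pairs outside $W$. Each segment has length $\frac12|C|+o(m)$, so a given vertex of $C$ sends exactly one arc to $P_\ell$ with probability $1-o(1)$. If $P_k \subseteq C$, then with probability $\frac14-o(1)$ the vertex $u_k$ lies in the initial segment and $v_k$ does not, in which case $u_\ell \in N^+(v_k) \setminus N^+(u_k)$. Each pair in $W$ is linked to all but $o(m)$ of the pairs outside $W$. So by Hoeffding's inequality we can fix an outcome in which each vertex of $W$ has out-degree $r-\frac12|W|+o(m)$ so far, and in which
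\begin{itemize}
\item[(O7)] for each $P_k \subseteq W$, at least $0.1m>b_k$ vertices of $A \setminus W$ lie in $N^+(v_k) \setminus N^+(u_k)$.
\end{itemize}

The edges that are still unoriented form a graph $G_W$ on $W$ with minimum degree $|W|-o(m)$. Each $w \in W$ needs $d'(w)=\frac12|W|+o(m)$ more out-neighbours, and these numbers sum to $e(G_W)$. We check the condition of Lemma~\ref{L:flow}(a) for a set $Q \subseteq W$. If $|Q| \leq \frac12|W|$, then $Q$ meets at least
\[|Q|\bigl(|W|-o(m)\bigr)-\tfrac12|Q|^2 \geq |Q|\bigl(\tfrac34|W|-o(m)\bigr) \geq \sum_{w \in Q}d'(w)\]
edges of $G_W$. If $|Q|>\frac12|W|$, then $W \setminus Q$ spans at most $\frac14|W||W \setminus Q| \leq \sum_{w \in W \setminus Q}d'(w)$ edges, and again $Q$ meets at least $\sum_{w \in Q}d'(w)$ edges. So the orientation can be completed.

\textbf{Step 5: extracting the forests.} Let $N_\ell=(N^+(u_\ell) \cup N^+(v_\ell)) \setminus P_\ell$. This set is disjoint from $V(F_\ell)$, because $F_\ell$ is empty for $\ell>\ell_0$ and the arcs of type (iii) have been removed. We claim that $|N_\ell| \geq a+b_\ell=h_\ell$ whenever $u_\ell$ is not a used helper. If $P_\ell \subseteq W$, this follows from (O7). Otherwise we consider the two alternatives in (O6).

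\textbf{Case 1.} Suppose that $u_\ell$ and $v_\ell$ have no common out-neighbour in $W$, and let $c_\ell$ be their number of common out-neighbours. By (O2) and Step~3, we have $c_\ell=0$ if $\ell \leq \ell_0$, we have $c_\ell \leq 3\eps m$ if $\ell_0<\ell \leq 0.01m$, and we have $c_\ell=o(m)$ otherwise. In each case $c_\ell \leq \ell-1 \leq \sigma_\ell-1$. Allowing for a possible arc from $v_\ell$ to $u_\ell$, we obtain
\[|N_\ell| \geq a+(b_\ell+\sigma_\ell)-1-c_\ell \geq h_\ell.\]

\textbf{Case 2.} Suppose that $N_\ell$ contains every vertex of $W$ that has a neighbour in $P_\ell$. If $\ell \leq \ell_0$, then $N_\ell$ also contains every vertex outside $A \cup V(F_\ell)$ that has a neighbour in $P_\ell$. So (O3) and Lemma~\ref{L:top} give
\[|N_\ell| \geq f_\ell(P_\ell)-2-2g_\ell \geq h_\ell.\]
If $\ell_0<\ell \leq 0.01m$, then (O3) gives $|N_\ell| \geq 2r-2-3\eps m-2g_\ell \geq m-16\eps m \geq h_\ell$. If $\ell>0.01m$, then (O3) and Step~3 give $|N_\ell| \geq m-o(m) \geq h_\ell$. This proves the claim.

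For each $\ell$, take the $a$-star formed by all the arcs leaving $u_\ell$, and note that it does not contain $v_\ell$. If $u_\ell$ is a used helper, take $R_\ell$ as the $b_\ell$-star. These two stars are vertex-disjoint by (O5), and $F_\ell$ is empty. Otherwise, the claim allows us to take $b_\ell$ arcs from $v_\ell$ to $N_\ell \setminus N^+(u_\ell)$ as the $b_\ell$-star, and then the two stars are vertex-disjoint from each other and from $F_\ell$. In both cases exactly $\sigma_\ell$ arcs leaving $v_\ell$ remain, and we split them into the one or two stars given to $v_\ell$ in Step~1. This is the decomposition described there.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:bounded} when $G$ is dense}}]
Let $S_0$ satisfy $e(S_0)>\lfloor(\frac12-\delta)m\rfloor|S_0|$. Then $|S_0| \geq \frac m2$, so $e(S_0) \geq (\frac12-2\delta)m|S_0|$ continues to hold after the deletion of any $t$ edges. We can therefore delete edge-disjoint stars of sizes $t_1$ and $t_2$ from $G[S_0]$, and apply Lemma~\ref{L:dense} to what remains of $G$. Since $t_1,t_2 \leq \lceil\frac m2\rceil$, each deleted star that is nonempty can be inserted into the resulting chain next to the star of the same size.
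\end{proof}

This completes the proof of Theorem~\ref{T:bounded}, and hence of Theorem~\ref{T:main}.

\section{Conclusion}

Our proof gives an extremely large value of $m_0$, and we have made no attempt to reduce it. The question of Faudree, Gy\'arf\'as and Schelp remains open for $m<m_0$. An answer for every $m$ seems to require different ideas, because several of our steps depend on concentration inequalities.

We used only the simple graph case of the flow theorem of Cameron and Horsley, but their theorem applies to all multigraphs. It would be interesting to know which multigraphs have ascending decompositions into star forests. Some restriction is needed, since no multigraph on at most $m$ vertices contains a star forest of size $m$.

\end{document}
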